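# Local times for typical price paths from one crossing inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkowski and Prömel proved that the discrete local times of a typical price path converge uniformly, at every rate $2^{-n\alpha}$ with $\alpha<1/2$, to a Hölder continuous limit, and that they are bounded in $p$-variation for every $p>2$. We give a short, self-contained proof. Betting a fixed fraction of one's wealth gives an inequality between the crossing numbers of an interval and of its halves. The whole theorem follows deterministically from this inequality. The proof also gives the optimal rate $\sqrt{n2^{-n}}$.

## 1. The theorem

### Setting

We use the definitions of [PP]. Let $\Omega=C([0,\infty),\mathbb R)$, with coordinate process $S$ and its natural filtration. A *simple strategy* $H$ holds $F_k$ shares during $(\tau_k,\tau_{k+1}]$. Here $0=\tau_0<\tau_1<\cdots$ are stopping times, possibly equal to $\infty$ from some index on, which tend to $\infty$ on every path. Each $F_k$ is bounded and $\mathcal F_{\tau_k}$-measurable. The gain of $H$ is
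$$(H\cdot S)_t=\sum_k F_k\,(S_{\tau_{k+1}\wedge t}-S_{\tau_k\wedge t}).$$

We call $X=\lambda+H\cdot S$ a *wealth process* if $\lambda>0$ is a constant, $H$ is simple, and $X\ge0$ at all times on all paths. Finite sums of wealth processes and stopped wealth processes are again wealth processes, as one sees by merging the trading times.

The outer measure $\overline P(A)$ of $A\subseteq\Omega$ is the infimum of all $\lambda$ for which there are wealth processes $X^m$, all starting from $\lambda$, with
$$\liminf_{t\to\infty}\,\liminf_{m\to\infty}X^m_t\ge \mathbf 1_A\quad\text{on }\Omega .$$
A property holds for *typical price paths* if it fails only on a set of outer measure zero.

For $n\ge0$, the dyadic Lebesgue partition is given by
$$\tau^n_0=0,\qquad \tau^n_{k+1}=\inf\{t\ge\tau^n_k:\ S_t\in2^{-n}\mathbb Z\setminus\{S_{\tau^n_k}\}\}.$$
The discrete local time along it is
$$L^n_t(u)=\sum_{k\ge0}g_{S_{\tau^n_k\wedge t},\,S_{\tau^n_{k+1}\wedge t}}(u),\qquad\text{where}\quad g_{x,y}(u)=|y-u|\,\mathbf 1_{(x\wedge y,\,x\vee y]}(u).$$

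We write $C^\alpha(\mathbb R)$ for the Banach space of bounded $\alpha$-Hölder functions. The $p$-variation $\|f\|_{p\text{-var}}$ is the supremum of $(\sum_i|f(u_i)-f(u_{i-1})|^p)^{1/p}$ over finite increasing sequences $(u_i)$. Put
$$\theta_n=\sqrt{(n+1)2^{-n}} .$$

**Theorem.** *For typical price paths there is a function $L:[0,\infty)\times\mathbb R\to\mathbb R$ such that the following hold for every $T>0$, with a finite constant $C$ depending on the path and on $T$.*

**(a)** *$|L^n_t(u)-L_t(u)|\le C\theta_n$ for all $n\ge0$, $t\le T$ and $u\in\mathbb R$.*

**(b)** *$|L_t(u)-L_t(v)|\le C\theta_n$ for all $n\ge 0$, $t\le T$ and $|u-v|\le2^{-n}$. Moreover, $L\in C([0,T],C^\alpha(\mathbb R))$ for every $\alpha\in(0,1/2)$.*

**(c)** *$\sup_n\sup_{t\le T}\|L^n_t\|_{p\text{-var}}<\infty$ for every $p>2$.*

Since $\theta_n=O(2^{-n\alpha})$ for every $\alpha<1/2$, this contains the main theorem of Perkowski and Prömel [PP, Theorem 3.5] in full.

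### Previous work

The proof in [PP] is the only complete proof for typical price paths that I know of. It rewrites $L^n$ as a stochastic integral by a discrete Tanaka formula. It then makes three superhedging estimates, each followed by a Borel–Cantelli argument:

1. an a priori bound $O(n^22^n)$ on the crossing numbers of dyadic intervals [PP, Lemma 3.4];
2. a comparison of the integrals along consecutive partitions;
3. a comparison of the integrals at neighbouring points.

The last two use Vovk's pathwise Hoeffding inequality [V], on events where the first bound holds.

For Brownian motion, constructing local time from crossings at successive scales is classical; see [Kn], [MP, Chapter 6] and [SS]. Uniform convergence of the normalised crossing numbers is proved in [CLPT]. Khoshnevisan [Kh] found the exact rate, and Ohashi and Simas [OS] used it to bound their $p$-variation. Vovk's pathwise Dambis–Dubins–Schwarz theorem [V] can transfer Brownian results to typical price paths, and [PP] sketches a partial proof along these lines. That route needs both the transfer theorem and the Brownian theory.

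### What is new

We replace the three estimates by one, inequality (2) below. Its error term is $\theta_n$ times one plus the normalised crossing number itself. This has two consequences.

- **No a priori crossing bound is needed.** Since $\sum\theta_n<\infty$, the inequality bounds its own right-hand side by induction on the scale.
- **No separate estimate in the space variable is needed.** Comparing an interval with each of its halves compares consecutive scales and neighbouring points at once.

The proof uses one explicit bet, one Borel–Cantelli argument and the inequality $\log(1+x)\ge x-x^2$. It needs no Tanaka formula, Hoeffding inequality or time change, and it relies on no cited result. At no extra cost, it improves the rate and the modulus of continuity in [PP] from $2^{-n\alpha}$ to the Brownian order $\theta_n$.

The tools themselves are known. The fixed-fraction bet and its logarithmic estimate come from Shafer and Vovk's proof of the law of large numbers [SV, Chapter 3]. Takeuchi, Kumon and Takemura [TKT] bet on whether a price moving on a grid repeats its last step. The passage from a convergence rate to a $p$-variation bound in Step 5 is close to arguments in [PP] and [OS].

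## 2. The crossing inequality

We first prove the standard Borel–Cantelli principle for $\overline P$.

**Lemma 1.** *Let $X^1,X^2,\dots$ be wealth processes with $\sum_iX^i_0<\infty$. For typical price paths, only finitely many of them ever take a value $\ge1$.*

*Proof.* Let $Y^i$ be $X^i$ stopped at the first time it is $\ge 1$. Fix $k$. The wealth processes
$$Z^m=\sum_{i=k}^mY^i+\sum_{i>m}X^i_0,\qquad m\ge k,$$
all start from $\lambda_k=\sum_{i\ge k}X^i_0$. If infinitely many $X^i$ reach $1$ on a path, then one with $i\ge k$ does so, say at time $s$. On that path $Z^m_t\ge1$ for all $m\ge i$ and $t\ge s$. So the set of such paths has outer measure at most $\lambda_k$, and $\lambda_k\to0$. ∎

For $a\ne b$, a *crossing from $a$ to $b$* is a time interval $[r,s]$ such that $S_r=a$, $S_s=b$, and $S$ lies strictly between $a$ and $b$ on $(r,s)$. Let $N_t(a,b)$ be the number of such crossings with $s\le t$. It is finite because $S$ is uniformly continuous on $[0,t]$. Crossings in the two directions alternate, so
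$$|N_t(a,b)-N_t(b,a)|\le1. \tag{1}$$

The next lemma says that about half of the crossings from an endpoint of an interval to its midpoint continue to the other endpoint.

**Lemma 2.** *For typical price paths, the following holds for all sufficiently large $n$. Let $h=2^{-n}$, let $b\in h\mathbb Z\cap[-n,n]$, and let $a,c$ be the points $b-h,\ b+h$ in either order. Then*
$$\bigl|2hN_t(a,c)-hN_t(a,b)\bigr|\le\theta_n\bigl(1+hN_t(a,b)\bigr)\qquad\text{for all }t\ge0. \tag{2}$$

*Proof.* Let $n\ge5$, so that $\theta_n\le1/2$. Fix $a,b,c$ as in the statement, and fix $\theta\in\{\theta_n,-\theta_n\}$.

Let $\sigma_j$ be the end of the $j$-th crossing from $a$ to $b$. Let $\rho_j$ be the first time after $\sigma_j$ at which $S\in\{a,c\}$. These are stopping times, since they are obtained by successively hitting closed sets. The next crossing must begin with a visit to $a$, so $\rho_j<\sigma_{j+1}$ whenever $\sigma_{j+1}$ is finite.

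Start with wealth $X_0=e^{-n}$. Hold $\theta X_{\sigma_j}/(b-a)$ shares during each interval $(\sigma_j,\rho_j]$, and none otherwise. Write $N=N_t(a,b)$ and $M=N_t(a,c)$. Then
$$X_t=e^{-n}\prod_{j=1}^{N}(1+\theta\xi_j),\qquad \xi_j=\frac{S_{\rho_j\wedge t}-b}{b-a}\in[-1,1].$$
Every factor lies in $[1/2,3/2]$. Hence $X>0$ and the $j$-th position is bounded by $(3/2)^j/h$, so $X$ is a wealth process.

A bet ends at $c$ exactly when a crossing from $a$ to $c$ ends. Indeed, a crossing from $a$ to $b$, followed by a bet that ends at $c$, forms a crossing from $a$ to $c$. Conversely, every crossing from $a$ to $c$ splits in this way at its first visit to $b$.

Thus by time $t$ exactly $M$ bets have ended with $\xi_j=1$. The other $N-M$ have ended with $\xi_j=-1$, except that the last may still be open. Therefore
$$\Bigl|\sum_{j=1}^N\xi_j-(2M-N)\Bigr|\le2 .$$
Using $2|\theta|\le1$ and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain
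$$\log X_t\ \ge\ \theta(2M-N)-\theta_n^2N-(n+1).$$

For each $n$ there are $4(2n2^n+1)$ choices of $(a,b,c,\theta)$, each with initial wealth $e^{-n}$. Since $2<e$, the total initial wealth over all $n$ is finite. By Lemma 1, for typical price paths and all large $n$, these processes stay below $1$ forever. Taking both signs of $\theta$ gives
$$\theta_n|2M-N|\le\theta_n^2N+(n+1)=\theta_n^2\,(N+1/h).$$
Multiplying by $h/\theta_n$ gives (2). ∎

## 3. Proof of the theorem

The rest of the argument is deterministic. Fix a path satisfying the conclusion of Lemma 2. Fix $T>0$ and an integer $K>\max_{t\le T}|S_t|$. Throughout, $t\le T$ and $h=2^{-n}$, and $\|\cdot\|$ is the supremum norm on $[0,T]\times\mathbb R$.

Choose $n_0\ge\max(5,K)$ such that Lemma 2 applies for $n\ge n_0$. For these $n$, inequality (2) holds for every $b\in h\mathbb Z$, because both crossing numbers vanish when $|b|\ge K$.

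Define the normalised upcrossing numbers
$$\ell^n_t(u)=hN_t(x,x+h)\qquad\text{for }u\in(x,x+h],\ x\in h\mathbb Z .$$
They vanish for $|u|\ge K$. Hence $B_n:=2+\|\ell^n\|$ is finite for each $n$.

### Step 1. Consecutive scales and neighbouring points

For $n\ge n_0$, $b\in h\mathbb Z$ and $u\in(b-h,b+h]$, we have
$$\bigl|2hN_t(b-h,b+h)-\ell^n_t(u)\bigr|\le\theta_nB_n. \tag{3}$$
For $u\le b$, this follows from (2) with $a=b-h$. For $u>b$, use (2) with $a=b+h$ and reverse the direction of both crossing numbers. By (1), this changes the left side of (2) by at most $3h$ and the right side by at most $h$. Since $4h\le\theta_n$, we again get (3).

If $b$ is an odd multiple of $h$, the first term in (3) equals $\ell^{n-1}_t(u)$. Also, any two points at distance at most $h$ lie in a common interval $(b-h,b+h]$ with $b\in h\mathbb Z$. So (3) gives both
$$\|\ell^n-\ell^{n-1}\|\le\theta_nB_n\qquad\text{and}\qquad|\ell^n_t(u)-\ell^n_t(v)|\le2\theta_nB_n\quad\text{for }|u-v|\le h. \tag{4}$$

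### Step 2. Boundedness and convergence

The first inequality in (4) implies $(1-\theta_n)B_n\le B_{n-1}$. Since $\sum\theta_k<\infty$,
$$\sup_{n\ge n_0}B_n\le B_{n_0-1}\prod_{k\ge n_0}(1-\theta_k)^{-1}<\infty .$$
Moreover $\theta_{n+k}\le\theta_n\theta_k$, so $\sum_{k>n}\theta_k=O(\theta_n)$. By (4), $\ell^n$ therefore converges uniformly to a bounded function $L$, and
$$\|\ell^n-L\|\le C\theta_n,\qquad|L_t(u)-L_t(v)|\le C\theta_n\quad\text{for }|u-v|\le2^{-n}. \tag{5}$$
After enlarging $C$, this holds for all $n\ge0$. As a pointwise limit of the $\ell^n$, the function $L$ does not depend on the choice of $T$.

For each $\beta\in(0,1/2)$, it follows that
$$\|\ell^n-L\|\le C_\beta2^{-n\beta},\qquad|L_t(u)-L_t(v)|\le C_\beta|u-v|^\beta\quad\text{for all }u,v. \tag{6}$$
For the second bound, choose $n$ with $2^{-n-1}<|u-v|\le2^{-n}$, or use the boundedness of $L$ if $|u-v|>1$.

### Step 3. Proof of (a)

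Call a step $[\tau^n_k,\tau^n_{k+1}]$ *full* if $S_{\tau^n_k}\in h\mathbb Z$ and $\tau^n_{k+1}\le t$. At most two other steps contribute to $L^n_t$: the first step and the one in progress at time $t$. Each of them contributes a function $g_{x,y}$ with $|x-y|\le h$.

During $[\tau^n_k,\tau^n_{k+1})$ the path visits no grid point other than $S_{\tau^n_k}$. So, for neighbouring grid points $x$ and $y$, the full steps from $x$ to $y$ end exactly when the crossings counted by $N_t(x,y)$ end. Put $U=N_t(x,x+h)$ and $D=N_t(x+h,x)$. At $u\in(x,x+h]$, the full steps contribute
$$U\,(x+h-u)+D\,(u-x)=\ell^n_t(u)+(D-U)\,g_{x+h,x}(u).$$
Here $|D-U|\le1$ by (1), and $D=U=0$ unless $[x,x+h]\subset[-K,K]$.

Thus $L^n_t-\ell^n_t$ is a sum of at most $2K/h+2$ functions $\pm g_{x,y}$ with $|x-y|\le h$. At most three of them are nonzero at any point. Each is bounded by $h$ and has total variation at most $2h$. Hence
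$$\|L^n-\ell^n\|\le3h,\qquad\|L^n_t-\ell^n_t\|_{1\text{-var}}\le4K+4. \tag{7}$$
Since $h\le\theta_n$, (5) and (7) prove (a).

### Step 4. Proof of (b)

The bounds in the space variable are in (5) and (6). It remains to prove continuity in time.

The value $g_{x,y}(u)$ equals $(y-u)^+$ if $u>x$, and $(u-y)^+$ if $u\le x$. So it is $1$-Lipschitz in $y$. The $k$-th summand of $L^n_t$ is zero until time $\tau^n_k$, and afterwards only its index $y$ changes. Only finitely many summands are nonzero on $[0,T]$. Therefore $t\mapsto L^n_t$ is continuous in the supremum norm, and by (a) so is $t\mapsto L_t$.

Let $0<\alpha<\beta<1/2$ and $f=L_t-L_s$ with $s,t\le T$. Then $|f(u)-f(v)|$ is at most $2\|f\|_\infty$, and by (6) it is also at most $2C_\beta|u-v|^\beta$. Hence
$$|f(u)-f(v)|\le(2\|f\|_\infty)^{1-\alpha/\beta}\,(2C_\beta)^{\alpha/\beta}\,|u-v|^\alpha .$$
So $L_s\to L_t$ in $C^\alpha(\mathbb R)$ as $s\to t$.

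### Step 5. Proof of (c)

Take $\beta=1/p$. Distinct points $u,v\in h\mathbb Z$ satisfy $|u-v|\ge h$, so (6) gives
$$|\ell^n_t(u)-\ell^n_t(v)|^p\le\bigl(2C_\beta h^\beta+C_\beta|u-v|^\beta\bigr)^p\le(3C_\beta)^p\,|u-v| .$$
The function $\ell^n_t$ is constant on each grid interval $(x,x+h]$ and vanishes for $|u|\ge K$. Its $p$-variation can therefore be computed using only grid points in $[-K,K]$. Summing the last inequality gives $\|\ell^n_t\|_{p\text{-var}}\le3C_\beta(2K)^{1/p}$.

Finally, $\|\cdot\|_{p\text{-var}}\le\|\cdot\|_{1\text{-var}}$, so (7) yields
$$\|L^n_t\|_{p\text{-var}}\le3C_\beta(2K)^{1/p}+4K+4$$
for all $n\ge0$ and $t\le T$. This completes the proof. ∎

**Remark (the rate is optimal).** For Brownian motion and fixed $t>0$, Khoshnevisan's theorem shows that $\theta_n^{-1}\sup_u|\ell^n_t(u)-L_t(u)|$ converges almost surely to a strictly positive limit ([Kh, Theorem 1.4], in the form stated in [OS, Theorem 2.1]). By (7), the same holds with $L^n$ in place of $\ell^n$. Under Wiener measure, wealth processes are nonnegative supermartingales, so by Fatou's lemma every set of outer measure zero is a Wiener null set. Hence $\theta_n$ in (a) cannot be replaced by any sequence that is $o(\theta_n)$.
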